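# A short proof that every homeomorphism of a gasket Julia set is a quasisymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lodge, Lyubich, Merenkov and Mukherjee attach to a triangulation of the sphere a reflection group and an anti-rational map whose limit set and Julia set are homeomorphic. For reduced triangulations they compute the homeomorphism group and show that every homeomorphism of the Julia set is a quasisymmetry. We give a short proof of this theorem, including the construction of the map, from textbook results. It uses neither Thurston's characterization of rational maps nor an analysis of landing rays. It also shows that every homeomorphism of the Julia set is bi-Lipschitz.

## 1. Introduction

Let $\mathcal T$ be a triangulation of the oriented sphere $S^2$ with at least four vertices and no loops or multiple edges. Let $V$ be its vertex set. There are at least six edges, and two faces share at most one edge. We call $\mathcal T$ *reduced* if every 3-cycle bounds a face. Faces are closed. Automorphisms of $\mathcal T$, quasiconformal maps and quasiregular maps may reverse orientation.

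The circle packing theorem (see [BS]) gives a packing of round disks with nerve $\mathcal T$, unique up to Möbius maps. Let $C_v$ be its circles, and let $p_e$ be the tangency point belonging to the edge $e$. Each face $f$ has a closed *dual disk* $D_f$ containing the interstice of $f$. Its boundary passes through the three points $p_e$, $e\subset f$, orthogonally to the circles $C_v$, $v\in f$. Two dual disks meet exactly in $p_e$ if their faces share the edge $e$, and are disjoint otherwise.

Let $R_f$ be the reflection in $\partial D_f$, let $H$ be the group generated by the $R_f$, and let $\Lambda$ be its limit set. Let $A$ be the group of Möbius and anti-Möbius symmetries of the packing. Uniqueness of the packing gives $A\cong\operatorname{Aut}(\mathcal T)$.

A self-map of a sphere has *type $\mathcal T$* if, after an orientation-preserving identification of that sphere with $S^2$, it

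- fixes each vertex and maps each edge onto itself, and
- maps each face $f$ homeomorphically onto $S^2\setminus\operatorname{int}f$.

Such a map is an orientation-reversing branched cover with critical set $V$. Up to isotopy, these are the Schottky maps that [GH] associates with $\mathcal T$.

**Theorem.**

(a) *For every $\mathcal T$ there is an anti-rational map $g$ of type $\mathcal T$, unique up to Möbius conjugacy. There is a homeomorphism $h$ from $\Lambda$ onto the Julia set $J$ of $g$ such that $h\circ R_f=g\circ h$ on $\Lambda\cap D_f$ for every face $f$.*

(b) *If $\mathcal T$ is reduced, then $\operatorname{Homeo}(\Lambda)=H\rtimes A$.*

(c) *If $\mathcal T$ is reduced, then every homeomorphism of $J$ extends to a quasiconformal homeomorphism of $\widehat{\mathbb C}$, and is bi-Lipschitz on $J$.*

*Hence, for reduced $\mathcal T$, conjugation by $h$ is an isomorphism*
$$\operatorname{Homeo}(\Lambda)=\operatorname{QS}(\Lambda)=H\rtimes A\ \longrightarrow\ \operatorname{Homeo}(J)=\operatorname{QS}(J).$$

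### Previous work

Apart from the bi-Lipschitz assertion, this is the main result of Lodge, Lyubich, Merenkov and Mukherjee [LLMM, Theorem 7.2], together with the existence, conjugacy and splitting statements on which it rests. Our $g$ is their $g_{\mathcal T}$; see §5.

Part (a) was extended to more general plane graphs by Lodge, Luo and Mukherjee [LLM]. The classification of the maps was obtained independently by Geyer; see Geyer–Hlushchanka [GH]. These papers, like [LLMM], obtain $g$ from Thurston's characterization theorem [DH].

Belk and Forrest [BF] developed a theory of undistorted metrics. It shows that many piecewise dynamical homeomorphisms of finitely ramified hyperbolic Julia sets are quasisymmetries. Haïssinsky and Luo [HL] use 3-manifold topology to show that every homeomorphism of a geometrically finite carpet-free Schottky limit set is Möbius or anti-Möbius. Each of these general theories bears on one part of the Theorem.

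### What is new

Each of the three steps of the proof is simplified.

1. **The map.** In [LLMM] one applies Thurston's theorem, excludes obstructions using [PT], and then recovers the triangulation inside the dynamical plane by a study of ray connections. We build $g$ by one quasiconformal surgery, in which the Markov partition of $J$ is visible from the start. The surgery extends the model given for the tetrahedron in [LLMM, §8]. It works for all $\mathcal T$ because triangles have no conformal moduli and the Schwarz lemma supplies the expansion.
2. **The group.** We replace peripheral circles, extension to the sphere and the comparison of flowers by one observation: three points of $\Lambda$ cannot separate the points $p_e$ from one another.
3. **Regularity.** In the model, the generators of the group are visibly quasiconformal. The triangle inequality then shows that they are bi-Lipschitz on $J$. To my knowledge this last conclusion is new.

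### Classical tools

Besides the circle packing theorem and basic complex analysis, we use the following.

**Graphs** [D]. Any two vertices of a 4-connected graph are joined by four internally disjoint paths (Menger). Every automorphism of a 3-connected plane graph permutes its face boundaries (Whitney). The dual graph of $\mathcal T$ is 3-connected.

**Quasiconformal maps** [LV, BrF]. We use the measurable Riemann mapping theorem, the removability of line segments, and the fact that quasiconformal maps are quasisymmetric on compact sets. A quasisymmetry between the boundaries of two quasidisks extends quasiconformally to the interiors (Beurling–Ahlfors). Uniformly quasiconformal orientation-preserving maps of $\widehat{\mathbb C}$ that agree at three points, and whose dilatations tend to $1$ almost everywhere, converge uniformly to a Möbius map.

**Hyperbolicity** ([CG, §V.2], applied to $g^2$). Suppose that all critical points of an anti-rational map $g$ of degree at least $2$ are fixed. Then the Fatou set is the union of their basins, the Julia set has area zero, and the spherical derivative of $g^m$ tends to infinity uniformly on the Julia set.

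## 2. Coding

An *itinerary* is a sequence of faces $f_0f_1f_2\ldots$ with $f_m\ne f_{m+1}$ for all $m$.

A *$\mathcal T$-gasket* is a compact metric space $X$ with a continuous map $N\colon X\to X$, distinct marked points $p_e$, and closed *pieces* $X_f$ covering $X$, such that:

- **(G1)** For $f\neq f'$, the set $X_f\cap X_{f'}$ is $\{p_e\}$ if $f$ and $f'$ share the edge $e$, and is empty otherwise.
- **(G2)** $N$ fixes each $p_e$ and maps $X_f$ homeomorphically onto $X_f^*:=\bigcup_{f'\ne f}X_{f'}$.
- **(G3)** For every itinerary, the diameter of $\{x: N^jx\in X_{f_j}\text{ for }0\le j\le m\}$ tends to $0$ as $m\to\infty$.

Write $P$ for the set of all $p_e$, and put $P_f=\{p_e:e\subset f\}$. Then
$$P\subset X_f^*,\qquad X_f\cap X_f^*=X_f\cap P=P_f .$$

The following is the usual Markov coding argument.

**Lemma 1.** *Any two $\mathcal T$-gaskets are conjugate by a homeomorphism that respects the labels of the pieces.*

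*Proof.* The sets in (G3) are nested, compact and, by (G2), nonempty. They define a continuous map $\pi$ from the compact space of itineraries to $X$. This map carries the shift to $N$, and it is onto by (G2).

Suppose two itineraries have the same image $x$ and first differ at place $m$, where they read $f$ and $f'$. By (G1), $N^mx$ is the fixed point $p_e$ common to $X_f$ and $X_{f'}$. It lies in no other piece. So the itineraries are
$$w\,ff'ff'\ldots\quad\text{and}\quad w\,f'ff'f\ldots$$
for some finite word $w$.

Conversely, two such itineraries with $f,f'$ adjacent have the same image, since both tails code $p_e$ and $N$ is injective on each piece. Thus $(X,N)$ is the quotient of the shift by a relation that depends only on $\mathcal T$. ∎

**Lemma 2.** *The limit set $\Lambda$ is a $\mathcal T$-gasket, with $\Lambda_f=\Lambda\cap D_f$ and $N=R_f$ on $\Lambda_f$. It contains every circle $C_v$, and $H\cdot P$ is dense in it.*

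*Proof.* Place $\infty$ outside the dual disks. For each itinerary the disks
$$D_{f_0\ldots f_m}=R_{f_0}\cdots R_{f_{m-1}}(D_{f_m})$$
are nested. Reflection in a circle of radius $s$ takes a disk of radius $r$ outside that circle to a disk of radius $r'$ with $1/r'\ge 1/r+2/s$. Hence the radii tend to $0$ uniformly, and each itinerary determines a point.

Since $R_{f_0}\cdots R_{f_m}(\infty)\in D_{f_0\ldots f_m}$, these points are exactly the accumulation points of $H\cdot\infty$. That is, they form $\Lambda$. The reflection $R_{f_0}$ shifts the itinerary, and $ff'ff'\ldots$ gives $p_e$ when $f$ and $f'$ share $e$. Properties (G1)–(G3) follow. Each $D_{f_0\ldots f_m}$ meets $H\cdot P$, which gives density.

Finally, $C_v$ is the union of the arcs $C_v\cap D_f$ with $v\in f$, and $R_f$ maps its arc onto the union of the others. So every point of $C_v$ has an itinerary. ∎

## 3. The homeomorphism group: proof of (b)

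In this section $\mathcal T$ is reduced. The use of finite separating sets to prove rigidity is familiar from the Sierpiński triangle; see [BR].

**Lemma 3.** *If $Z\subset\Lambda$ has at most three points, then $P\setminus Z$ lies in one component of $\Lambda\setminus Z$.*

*Proof.* The set $\bigcup_v C_v\subset\Lambda$ is a graph with vertex set $P$, in which $p_e$ and $p_{e'}$ are adjacent when $e$ and $e'$ lie in a common face. By Menger's theorem it suffices to show that this graph is 4-connected.

Suppose it is not. Then we can colour all but at most three edges of $\mathcal T$ red or blue, using both colours, so that no face has edges of both colours. Divide the faces into two classes: those with a red edge, and the rest. Each class contains a face with a coloured edge.

The edges between the two classes are uncoloured, and they form a nonempty cycle mod 2. So they form a 3-cycle, which bounds a face $f$. Then $f$ is the only face of its class, but it has no coloured edge. This is a contradiction. ∎

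Call a set $\xi(P)$, with $\xi\in\operatorname{Homeo}(\Lambda)$, a *block*. Lemma 3 holds for every block in place of $P$. We deduce:

$$\textit{Every block } Q\ne P \textit{ lies in a single piece } \Lambda_f. \tag{$*$}$$

Indeed, $Q$ has a point outside $P$, say in $\Lambda_f\setminus P_f$. This set is open and closed in $\Lambda\setminus P_f$. Lemma 3 for $Q$, with $Z=P_f$, gives $Q\subset\Lambda_f$.

**Step 1: $H$ is transitive on blocks.** Let $Q_0$ be a block. As long as $Q_m\neq P$, choose $f_m$ with $Q_m\subset\Lambda_{f_m}$ and put $Q_{m+1}=R_{f_m}Q_m$. The block $Q_{m+1}$ lies in $\Lambda_{f_m}^*$ and has more than three points, so it does not lie in $\Lambda_{f_m}$. If the process never stopped, all points of $Q_0$ would share the itinerary $f_0f_1\ldots$, contrary to (G3). So some $Q_m$ equals $P$.

**Step 2: if $\xi(P)=P$, then $\xi$ agrees on $P$ with an element of $A$.** We have $P_f=P\cap R_fP$. By $(*)$, the block $\xi(R_fP)\ne P$ lies in some $\Lambda_{f'}$. Hence
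$$\xi(P_f)\subset P\cap\Lambda_{f'}=P_{f'}.$$
So $\xi$ permutes the triples $P_f$ and induces an automorphism of the dual graph. By Whitney's theorem this comes from an automorphism of $\mathcal T$, and hence from an element of $A$.

**Step 3: the pointwise stabilizer $K$ of $P$ is trivial.** Let $\xi\in K$ and put $\eta=R_f\xi R_f$. Both maps fix $P_f$ pointwise.

The only piece containing $P_f$ is $\Lambda_f$. So by $(*)$, a block containing $P_f$ either equals $P$ or lies in $\Lambda_f$. Applied to $\xi(R_fP)\neq P$, this gives $\xi(R_fP)\subset\Lambda_f$, that is, $\eta(P)\subset\Lambda_f^*$. Applied to $\eta(P)$, it then gives $\eta(P)=P$.

By Step 2, $\eta$ acts on $P$ as an automorphism of $\mathcal T$ fixing the three edges of $f$. Passing from face to adjacent face shows that this automorphism is the identity. So $\eta\in K$.

Thus $H$ normalizes $K$. Hence $K$ fixes the dense set $H\cdot P$ pointwise, and $K$ is trivial.

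Steps 1–3 give $\operatorname{Homeo}(\Lambda)=HA$. The group $A$ permutes the dual disks, so it normalizes $H$. A nonempty reduced word $R_{f_0}\cdots R_{f_m}$ maps $P$ into $\Lambda_{f_0}$, whereas $A$ preserves $P$. So $H\cap A$ is trivial, and (b) is proved. ∎

## 4. Construction of the map

Here $\mathcal T$ is arbitrary.

### 4.1 The surface

Make each face of $\mathcal T$ a Euclidean equilateral triangle of side $1$. This gives a Riemann surface $\Sigma$ of genus zero. From now on $p_e$ denotes the midpoint of $e$.

Let $\Delta_f\subset f$ be the closed equilateral triangle whose *corners* are the three midpoints. The complement of $\bigcup_f\Delta_f$ consists of open quasidisks $B_v\ni v$, which we call *caps*. The curve $\partial B_v$ consists of one side of each $\Delta_f$ with $v\in f$.

For each face $f$ put
$$\Delta_f^*=\bigcup_{f'\ne f}\Delta_{f'}\ \cup\ \bigcup_{v\notin f}\overline{B_v}.$$
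This is a closed Jordan domain tiled by triangles and caps. Its boundary consists of the three arcs $\overline{\partial B_v\setminus\Delta_f}$, $v\in f$, which join the corners of $\Delta_f$.

### 4.2 The map on the triangles

Copy the tiling of $\Delta_f^*$ into $\Delta_f$ by an orientation-reversing piecewise linear homeomorphism $\Delta_f^*\to\Delta_f$ that fixes the three corners. This tiles $\Delta_f$ by polygons of two kinds:

- *subtriangles* $\Delta_{ff'}$, the copies of the triangles $\Delta_{f'}$;
- *holes* $B_{fv}$, the copies of the caps $B_v$.

A subtriangle has three marked corners, and possibly other vertices as a polygon.

By bending the edges of the tiling near the marked corners, we arrange that **every subtriangle has angle $\pi/3$ at each of its three corners**. There is room for this. At a corner of $\Delta_f$ there is only one tile. At any other marked corner on $\partial\Delta_f$ there are two subtriangles with a hole between them. At a marked corner inside $\Delta_f$, two subtriangles alternate with two holes.

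Define $G\colon\Delta_{ff'}\to\Delta_{f'}$ to be the anticonformal map that matches corresponding corners. It exists by the Riemann mapping theorem.

By Schwarz reflection, this map extends anticonformally across the straight parts of the boundary. It also does so across the three corners, since the angles there are $\pi/3$ in both source and target. Near any other vertex $z_0$ of the polygon, it is a power $(z-z_0)^\beta$, $\beta>0$, followed by an anticonformal map.

We now have a homeomorphism $G\colon\partial B_{fv}\to\partial B_v$ for each hole. In arclength it is locally bi-Lipschitz, except at finitely many points where it is $t\mapsto\operatorname{sgn}(t)|t|^\beta$ followed by a bi-Lipschitz map. It is therefore quasisymmetric, and we extend it quasiconformally over the hole.

Thus $G$ maps each $\Delta_f$ quasiconformally onto $\Delta_f^*$, fixes its corners, and is anticonformal on the subtriangles.

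### 4.3 The map on the caps

Fix $v$ and let $k=\deg v-1\ge2$. The map $G$ takes each side of $\partial B_v$ onto the union of the other $k$ sides and fixes its endpoints. So it restricts to a covering of $\partial B_v$ of degree $-k$.

**Lemma 4.** *There is an orientation-preserving quasisymmetry $\varphi_v\colon\partial B_v\to\partial\mathbb D$ that conjugates $G$ to $z\mapsto\bar z^k$.*

*Proof.* Let $I\subset\Delta_f$ and $I'\subset\Delta_{f'}$ be distinct closed sides of $\partial B_v$. The inverse branch $\psi\colon I'\to I$ of $G$ is the restriction of the anticonformal map $\Delta_{f'}\to\Delta_{ff'}\subsetneq\Delta_f$. Since $\psi(I')$ is straight, §4.2 shows that $\psi$ is real-analytic with nonzero derivative on all of $I'$, including the endpoints.

*The branches contract.* Double $\Delta_{f'}$ across $I'$ and $\Delta_f$ across $I$. By reflection, $\psi$ maps the first rhombus into, but not onto, the second. On each side let $\omega$ be the hyperbolic density of its rhombus, with $\omega=\infty$ at the endpoints. The Schwarz–Pick lemma gives
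$$\omega(\psi x)\,|\psi'(x)|<\omega(x)\quad\text{at interior points }x\text{ of }I'. \tag{1}$$

Suppose that $\psi$ takes an endpoint $p$ of $I'$ to an endpoint of $I$. Then $p=\psi(p)$ is the common corner of $\Delta_{f'}$ and $\Delta_f$, and $\psi$ maps both sides of $\Delta_{f'}$ at $p$ into sides of $\Delta_f$. Repeated reflection about $p$ gives a map of a regular hexagon into, but not onto, a congruent hexagon, taking centre to centre. The Schwarz lemma gives
$$|\psi'(p)|<1. \tag{2}$$

Put $\omega_L=\min(\omega,L)$. For large $L$, every branch satisfies
$$\omega_L(\psi x)\,|\psi'(x)|<\omega_L(x)\quad\text{for all }x\in I'.$$
Where $\omega(x)\le L$, this follows from (1). Elsewhere the right side is $L$, and $x$ is close to an endpoint $p$. If $\psi(p)$ is an endpoint, use (2). If it is not, the left side is bounded independently of $L$.

By compactness, the branches contract $\omega_L$-length by a uniform factor $\theta<1$. Since $\omega_L$ is bounded above and below, every composition $\Psi$ of $m$ branches has $|\Psi'|\le C\theta^m$. Each $\log|\psi'|$ is Lipschitz. The chain rule and a geometric series therefore give
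$$|\Psi'(x)|\le C'|\Psi'(y)|\quad\text{for all }x,y\text{ in the domain of }\Psi, \tag{3}$$
with $C'$ independent of $\Psi$.

*The conjugacy.* Call the images of sides under compositions of $m$ branches *$m$-arcs*. They tile $\partial B_v$, each splits into $k$ arcs of the next level, and their lengths tend to $0$.

Match the $m$-arcs in cyclic order, starting from one chosen corner, with the arcs of $\partial\mathbb D$ between consecutive roots of unity of order $(k+1)k^m$, starting from $1$. These matchings are compatible with inclusion and with the two maps. They define a conjugating homeomorphism $\varphi_v$.

*Adjacent $m$-arcs have uniformly comparable lengths.* Let $\alpha,\alpha'$ be $m$-arcs with a common endpoint $x$. We may assume $m\geq1$, since all sides have the same length.

If $x\in P$, then $G$ fixes $x$ and reverses orientation, so $G(\alpha)\supset\alpha'$ and $G(\alpha')\supset\alpha$. As $G$ is Lipschitz on $\partial B_v$, the lengths are comparable.

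Otherwise let $j\in\{1,\dots,m\}$ be least with $G^j(x)\in P$. Then $\alpha\cup\alpha'$ lies in one $(j-1)$-arc. By (3), $G^{j-1}$ changes the ratio of the two lengths by a bounded factor, and so does one more application of $G$. This reduces the claim to the case $x\in P$.

*Quasisymmetry.* Take two adjacent arcs of $\partial\mathbb D$ of the same length $t$. Let $m$ be least such that the $\varphi_v$-images of $m$-arcs have length at most $t/2$. Each of our two arcs contains such an image, and together they meet at most $4k+2$ consecutive ones. Their preimages under $\varphi_v$ therefore have uniformly comparable lengths. So $\varphi_v^{-1}$, and hence $\varphi_v$, is quasisymmetric. ∎

Extend $\varphi_v$ to a quasiconformal map $\overline{B_v}\to\overline{\mathbb D}$ with $\varphi_v(v)=0$. On $B_v$ define
$$G(z)=\varphi_v^{-1}\Big(\overline{\varphi_v(z)}^{\,k}\Big).$$

The map $G\colon\Sigma\to\Sigma$ has type $\mathcal T$. To see this, redraw each edge $e=uv$ as the union of the two radii ending at $p_e$, in the coordinates $\varphi_u$ and $\varphi_v$. These radii are invariant. A face now consists of $\Delta_f$ and three sectors of caps. The map $G$ takes $\Delta_f$ onto $\Delta_f^*$, and it takes each sector onto the complementary sector of its cap.

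### 4.4 Straightening

Since segments are removable, $G$ is quasiregular. We apply the standard surgery principle of Shishikura (see [BrF]).

On each cap take the conformal structure pulled back by $\varphi_v$; it is $G$-invariant. Pull it back to all iterated preimages of the caps, and keep the structure of $\Sigma$ elsewhere. The map $G$ is anticonformal almost everywhere outside the caps and holes, and it maps holes onto caps. So the resulting structure is invariant, and its dilatation is bounded because an orbit visits the holes at most once.

The measurable Riemann mapping theorem gives an orientation-preserving quasiconformal map $\Phi\colon\Sigma\to\widehat{\mathbb C}$ such that
$$g=\Phi\circ G\circ\Phi^{-1}$$
is anti-rational. It has type $\mathcal T$. Normalize $\Phi$ to send a vertex to $\infty$. We keep the names $V$, $p_e$, $\Delta_f$, $B_v$ for the images under $\Phi$.

**Lemma 5.** *Each $B_v$ is a Fatou component of $g$. The Julia set $J$ is a $\mathcal T$-gasket, with $J_f=J\cap\Delta_f$ and $N=g$.*

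*Proof.* The critical set of $g$ is $V$, and $B_v$ is a neighbourhood of $v$ contained in its basin. By hyperbolicity, $J$ is the set of points whose orbits never enter a cap. In particular $\partial B_v\subset J$, so $B_v$ is a Fatou component and $P\subset J$. Properties (G1) and (G2) now follow from the construction.

The set in (G3) lies in the image of $\Delta_{f_m}$ under a branch of $g^{-m}$. This branch extends univalently, with values in $\mathbb C$, to a fixed simply connected neighbourhood of $\Delta_{f_m}$ that avoids $V$. By hyperbolicity, its derivative at a corner tends to $0$ as $m\to\infty$. Koebe's distortion theorem gives (G3). ∎

Lemmas 1, 2 and 5 give the homeomorphism $h$ of part (a).

## 5. Uniqueness and symmetries

Let $G_1,G_2$ be branched covers that fix their critical points. They are *Thurston equivalent* if $\phi_0G_1=G_2\phi_1$ for orientation-preserving homeomorphisms $\phi_0,\phi_1$ that are isotopic relative to the critical set. The next lemma is the classical pullback argument of Thurston and Sullivan.

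**Lemma 6.**

(i) *Any two maps of type $\mathcal T$ are Thurston equivalent.*

(ii) *An anti-rational map that is Thurston equivalent to $g$ is Möbius conjugate to $g$.*

(iii) *For each $\sigma\in\operatorname{Aut}(\mathcal T)$ there is a Möbius or anti-Möbius map $M_\sigma$ that commutes with $g$ and takes each $J_f$ onto $J_{\sigma f}$.*

*Proof.* Let $G_1,G_2$ have type $\mathcal T$, and let $\phi_0$ be a homeomorphism carrying the first copy of $\mathcal T$ onto the second. On each face $f$ put
$$\phi_1=\big(G_2|_{\phi_0(f)}\big)^{-1}\circ\phi_0\circ G_1 .$$
These definitions agree on edges and give a homeomorphism with $\phi_0G_1=G_2\phi_1$. Every vertex, edge and face has the same image under $\phi_0$ and $\phi_1$. By Alexander's trick, the two maps are isotopic relative to $V$. Taking $\phi_0$ orientation-preserving proves (i).

Now suppose that $\phi_0g=\tilde g\phi_1$, where $\tilde g$ is anti-rational and $\phi_0,\phi_1$ are isotopic relative to $V$. Such isotopies lift. We may therefore assume that $\phi_0$ is quasiconformal, and is conformal or anticonformal on a neighbourhood $U$ of $V$ with $g(U)\subset U$. Repeated lifting gives homeomorphisms $\phi_m$ with
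$$\phi_mg=\tilde g\phi_{m+1},\qquad \phi_m|_V=\phi_0|_V .$$
They have a common dilatation bound, and $\phi_m$ has dilatation $1$ on $g^{-m}(U)$. These sets increase to the Fatou set, which has full measure. So $\phi_m$ converges to a Möbius or anti-Möbius map $M$, with the orientation of $\phi_0$, such that $Mg=\tilde gM$ and $M|_V=\phi_0|_V$. This proves (ii).

For (iii), apply both paragraphs with $G_1=G_2=\tilde g=g$ and with $\phi_0$ inducing $\sigma$. The limit $M_\sigma$ commutes with $g$ and takes each Fatou component $B_v$ to $B_{\sigma v}$. The interiors of the $\Delta_f$ are the components of the complement of the closed caps, and each is determined by the three caps along its sides. So $M_\sigma(\Delta_f)=\Delta_{\sigma f}$. ∎

Parts (i) and (ii) complete the proof of (a).

They also identify $g$ with the map $g_{\mathcal T}$ of [LLMM]. That map is defined by Thurston equivalence with a branched cover that equals $R_f$ on each interstice and is conjugate to $\bar z^k$ on each disk of the packing. This cover has type $\mathcal T$, by the argument at the end of §4.3.

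## 6. Regularity: proof of (c)

Let $\mathcal T$ be reduced. By (a) and (b), $\operatorname{Homeo}(J)$ is generated by the maps $hah^{-1}$, $a\in A$, and the involutions $\rho_f=hR_fh^{-1}$. It suffices to prove (c) for these generators.

If $a\in A$ induces $\sigma\in\operatorname{Aut}(\mathcal T)$, then $hah^{-1}$ and $M_\sigma$ both act on itineraries by applying $\sigma$ to each letter. So $hah^{-1}=M_\sigma|_J$, and (c) holds for this map.

As in [LLMM, §7], the involution $\rho_f$ equals $g$ on $J_f$ and $(g|_{J_f})^{-1}$ on $J_f^*$.

**Quasiconformal extension.** On $\Sigma$, take $G$ on $\Delta_f$ and $(G|_{\Delta_f})^{-1}$ on $\Delta_f^*$. This leaves only the three caps $B_v$ with $v\in f$. On each of their boundaries the map is a bi-Lipschitz self-homeomorphism, by the first paragraph of the proof of Lemma 4. Extend it quasiconformally over the three caps. Conjugating by $\Phi$ gives a quasiconformal homeomorphism of $\widehat{\mathbb C}$ that extends $\rho_f$.

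This already proves $\operatorname{Homeo}(J)=\operatorname{QS}(J)$.

**The bi-Lipschitz bound.** Since $J$ is compact in $\mathbb C$, we may use the Euclidean metric. The map $g$ is injective on the compact set $J_f$ and has no critical point there, so it is bi-Lipschitz on $J_f$. Thus for some $L$, the map $\rho_f$ is $L$-Lipschitz on each of $J_f$ and $J_f^*$.

We claim that there is a constant $C$ such that, for all $x\in J_f$ and $y\in J_f^*$, some $p\in P_f$ satisfies
$$|x-p|\le C|x-y|.$$
Only small $|x-y|$ matters. In that case $x\in\Delta_f$ and $y\in\Delta_{f'}$ lie near a common corner $p$ of these two triangles. In $\Sigma$ the triangles are opposite sectors at $p$, so the inequality holds there with $C=1$. Since $\Phi$ is quasisymmetric near $p$, the claim follows.

As $\rho_f(p)=p$, we obtain
$$|\rho_f(x)-\rho_f(y)|\le L|x-p|+L|p-y|\le L(2C+1)|x-y|.$$
So $\rho_f$ is Lipschitz on $J$. Being an involution, it is bi-Lipschitz. This completes the proof of the Theorem. ∎
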